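# A short proof of well-posedness for nonlocal equations of porous medium type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Teso, Endal and Jakobsen proved uniqueness, existence and equivalence theorems for energy and distributional solutions of $\partial_tu=L\varphi(u)$, where $\varphi$ is continuous and nondecreasing and $L$ is a general symmetric jump operator. Their proof rests on a separate theory of distributional solutions, built on the Brezis–Crandall resolvent method. We give a short proof of the whole result, including the imported part, from textbook analysis. The main observation is that a smooth function $f$ that vanishes at infinity and has $Lf\in L^1$ automatically has finite energy and obeys Green's formula. After one mollification, Oleĭnik's argument therefore applies directly to distributional solutions.

## 1. The theorem

Let $Q=\mathbb R^N\times(0,T)$ and $\mathcal D=C_c^\infty(\mathbb R^N\times[0,T))$. All functions are Borel. Let $\varphi:\mathbb R\to\mathbb R$ be continuous and nondecreasing. As in [1], we normalize $\varphi(0)=0$ and put $\Phi(s)=\int_0^s\varphi\ge0$.

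**General kernels.** Let $\lambda(x,dz)$ be a nonnegative kernel on $\mathbb R^N\setminus\{0\}$ such that
$$x\mapsto\int(|z|^2\wedge1)\,\lambda(x,dz)\quad\text{is locally integrable.}\tag{1}$$
These are the assumptions (A$_{\lambda0}$) and (A$_{\lambda1}$) of [1]; no symmetry is required. We write $\nabla f(x,z)=f(x+z)-f(x)$ and
$$\mathcal E(f,g)=\frac12\iint\nabla f\,\nabla g\;\lambda(x,dz)\,dx,\qquad \mathcal E(f)=\mathcal E(f,f).$$
For $f$ defined on $Q$, put $[f]^2=\int_0^T\mathcal E(f(t))\,dt$. A locally integrable $u$ is an *energy solution* with datum $u_0$ if $[\varphi(u)]<\infty$ and
$$\iint_Qu\,\partial_t\psi-\int_0^T\mathcal E(\varphi(u),\psi)\,dt+\int u_0\,\psi(\cdot,0)=0\qquad\text{for all }\psi\in\mathcal D.\tag{2}$$
Let $X$ be the vector space of those $f\in L^\infty(Q)$ with $[f]<\infty$ for which there are $\psi_n\in\mathcal D$ with $[\psi_n-f]\to0$ and $\psi_n\to f$ weak-$*$ in $L^\infty(Q)$.

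**The Lévy case.** Here $\lambda(x,dz)=\mu(dz)$, where $\mu$ is even and $\int(|z|^2\wedge1)\,d\mu<\infty$. Since $\mu$ is even, the operator $\mathcal L^\mu$ of [1] is
$$Lf(x)=\frac12\int\big(f(x+z)+f(x-z)-2f(x)\big)\,\mu(dz).$$
A function $u\in L^\infty(Q)$ is a *distributional solution* with datum $u_0\in L^\infty(\mathbb R^N)$ if
$$\iint_Q\big(u\,\partial_t\psi+\varphi(u)L\psi\big)+\int u_0\,\psi(\cdot,0)=0\qquad\text{for all }\psi\in\mathcal D.\tag{3}$$

The following statement collects the main results of [1].

**Theorem.**

**(A)** *Assume (1). If $u,v$ are energy solutions with the same datum, $u-v\in L^1(Q)$, and $\varphi(u)-\varphi(v)\in X$, then $u=v$ a.e. In particular, there is at most one energy solution $u\in L^1(Q)\cap L^\infty(Q)$ with $\varphi(u)\in X$.*

*In the Lévy case the following also hold.*

**(B)** *For bounded $u_0$, a function $u\in L^\infty(Q)$ is an energy solution if and only if it is a distributional solution with $[\varphi(u)]<\infty$.*

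**(C)** *If $u,v$ are distributional solutions with the same datum and $u-v\in L^1(Q)$, then $u=v$ a.e.*

**(D)** *For every $u_0\in L^1\cap L^\infty(\mathbb R^N)$ there is a distributional solution $u\in L^1(Q)\cap L^\infty(Q)\cap C([0,T];L^1_{\rm loc})$ such that, for $0<\tau\le T$ and $1\le p\le\infty$,*
$$\int\Phi(u(\tau))+\int_0^\tau\mathcal E(\varphi(u))\,dt\le\int\Phi(u_0)<\infty,\qquad\|u(\tau)\|_p\le\|u_0\|_p.\tag{4}$$

*Hence, for such $u_0$, the class $L^1(Q)\cap L^\infty(Q)$ contains exactly one distributional solution and exactly one energy solution, and they coincide.*

In the numbering of [1], (A) contains Theorem 2.4, (B) is Theorem 2.12, (C) contains Theorem 2.15, and (D) is Theorems 2.13, 2.19 and 2.21.

## 2. Earlier proofs and what is new

**Earlier proofs.** Part (A) extends an argument of Oleĭnik, Kalashnikov and Chzhou [4]. That argument had been used in [5] for kernels comparable to that of a fractional Laplacian.

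Part (C) is the hard part. It is quoted in [1] from [2], where its proof takes almost half of a 66-page paper and follows the resolvent method of Brezis and Crandall [6]. The introduction of [2] rules out Oleĭnik's argument because distributional solutions are not assumed to have finite energy.

The shortest proof of (C) that I know is in [3, §3]. It refers to [2] for several steps, and it requires:

- constructing $(\varepsilon-L)^{-1}$ on $L^1$, $L^\infty$ and $C_b^\infty$;
- a Liouville theorem for $L$;
- compactness arguments showing that $\varepsilon(\varepsilon-L)^{-1}\to0$;
- a differential inequality for $\int U(\varepsilon-L)^{-1}U$, where $U=u-v$, and the Fourier square root of $-L$.

The later results I know do not contain (C). For the fractional Laplacian, [7] removes the condition $u-v\in L^1$ when $\varphi$ is locally Lipschitz, and [8] allows a drift when $\varphi\in C^1$. The paper [9] treats general Dirichlet forms, but only for power nonlinearities and finite-energy solutions.

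For (D), the proof in [1] quotes existence, a priori bounds and compactness from [2]. It then recovers the time derivative of the approximate solutions. The $L^p$ bounds come from a Stroock–Varopoulos inequality, with a further regularization for $p<2$.

**What is new.**

1. The main contribution is the proof of (C) in Section 5. A short truncation lemma and a single mollification replace all four items above.
2. The proof of (D) imports no PDE theory. We use essentially the approximation of [1], but solve it as an ordinary differential equation. A single Kato inequality gives both the translation estimate and all the $L^p$ bounds.
3. Section 7, which is not needed for the Theorem, proves a stronger uniqueness result for $x$-dependent kernels. It removes the extra $L^2$, Hölder and comparability hypotheses from Corollaries 2.7 and 2.9 of [1].

Parts (A) and (B) use the same ideas as [1]. We reduce each to one computation.

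The individual tools are classical. Testing with truncations when $\Delta f\in L^1$ appears in [10], and truncation near zero is used for density theorems in [11] and [1]. The fact that $\{|\varphi(u)-\varphi(v)|>\varepsilon\}$ has finite measure is used in [6]. Averaging in time is used in [7] to gain locally finite energy. Fixed-point and $L^1$-contraction arguments for integrable kernels are standard; see [12].

Beyond integration theory, the proof of the Theorem uses only the Picard–Lindelöf, Kolmogorov–Riesz and Arzelà–Ascoli theorems.

## 3. Proof of (A)

Put $U=u-v$ and $V=\varphi(u)-\varphi(v)$, so that $UV\ge0$. By (2),
$$\iint_QU\,\partial_t\psi=\int_0^T\mathcal E(V,\psi)\,dt\qquad(\psi\in\mathcal D).\tag{5}$$
In the Hilbert space $H=L^2(\tfrac12\lambda(x,dz)dx)$, define $w(t)=\int_0^t\nabla V(s)\,ds$. Given $\eta\in\mathcal D$ with $[\eta]<\infty$, take $\psi(t)=-\int_t^T(T-s)\eta(s)\,ds$ in (5). Fubini's theorem gives
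$$\iint_Q(T-t)\,U\eta=-\int_0^T(T-t)\,\langle w,\nabla\eta\rangle_H\,dt .$$
Since $U\in L^1(Q)$ and $V\in X$, we may let $\eta\to V$ on both sides. As $\nabla V=w'$ and $w(0)=0$, we get
$$0\le\iint_Q(T-t)\,UV=-\int_0^T(T-t)\langle w,w'\rangle_H\,dt=-\frac12\int_0^T\|w\|_H^2\,dt.$$
Hence $w=0$, so $\nabla V=0$ and the right side of (5) vanishes. Every function in $C_c^\infty(Q)$ equals $\partial_t\psi$ for some $\psi\in\mathcal D$. Therefore $U=0$ a.e. ∎

## 4. Integration by parts, and proof of (B)

Sections 4–6 concern the Lévy case. Let $L_n$ and $\mathcal E_n$ be the operator and the form of the finite measure $\mu_n=1_{\{|z|>1/n\}}\mu$. The operator $L_nf=\int\nabla f(\cdot,z)\,\mu_n(dz)$ is bounded on every $L^p$. The substitution $(x,z)\mapsto(x+z,-z)$ preserves $\mu_n(dz)dx$ and gives
$$-\int fL_ng=\mathcal E_n(f,g)=-\int gL_nf\qquad(f\in L^\infty,\ g\in L^1).\tag{6}$$
In particular, $\int L_ng=0$.

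For $\psi\in C_c^\infty(\mathbb R^N)$ and $p=1,2$, Taylor's formula gives
$$\|\psi(\cdot+z)+\psi(\cdot-z)-2\psi\|_1\le C_\psi(|z|^2\wedge1),\qquad\|\nabla\psi(\cdot,z)\|_p\le C_\psi(|z|\wedge1).$$
Thus $L_n\psi\to L\psi$ in $L^1$, and $\mathcal E(\psi)<\infty$. Letting $n\to\infty$ in (6) yields
$$-\int fL\psi=\mathcal E(f,\psi)\qquad\text{if }f\in L^\infty\text{ and }\mathcal E(f)<\infty,\tag{7}$$
$$-\int\psi Lf=\mathcal E(f,\psi)\qquad\text{if }f\in C_b^2.\tag{8}$$
Indeed, in (7) the product $\nabla f\,\nabla\psi$ is integrable by Cauchy–Schwarz. In (8) it is integrable because $|\nabla f|\le C(|z|\wedge1)$, and moreover $L_nf\to Lf$ uniformly.

Part (B) follows by applying (7) to $f=\varphi(u(t))$ for a.e. $t$. ∎

## 5. Proof of (C)

Fix smooth functions $G_\varepsilon:\mathbb R\to\mathbb R$ with $G_\varepsilon=0$ on $[-\varepsilon,\varepsilon]$, $0\le G_\varepsilon'\le1$, and $G_\varepsilon'=1$ outside $[-2\varepsilon,2\varepsilon]$. Then $|G_\varepsilon(s)-s|\le2\varepsilon$. Let
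$$\mathcal F=\{f\in C_b^\infty(\mathbb R^N):\ f(x)\to0\text{ as }|x|\to\infty,\ \ Lf\in L^1\}.$$
No integrability of $f$ itself is assumed.

**Lemma.** *If $f,g\in\mathcal F$, then $\mathcal E(f)<\infty$ and $-\int gLf=\mathcal E(f,g)$. In particular,*
$$\int gLf=\int fLg\qquad\text{and}\qquad\int fLf\le0 .$$

*Proof.* The function $g_\varepsilon=G_\varepsilon(g)$ belongs to $C_c^\infty$ and tends to $g$ uniformly. By (8),
$$\mathcal E(f,g_\varepsilon)=-\int g_\varepsilon Lf\longrightarrow-\int gLf .$$
First take $g=f$. The integrands $\nabla f\,\nabla f_\varepsilon$ are nonnegative and tend to $(\nabla f)^2$, so Fatou's lemma gives $\mathcal E(f)<\infty$. For general $g\in\mathcal F$ we have $|\nabla f\,\nabla g_\varepsilon|\le|\nabla f||\nabla g|$, which is now known to be integrable. Hence $\mathcal E(f,g_\varepsilon)\to\mathcal E(f,g)$. ∎

Fix a smooth $\rho\ge0$ of integral one, compactly supported in $\{|x|<1,\ 0<t<1\}$. Put $\rho_\delta=\delta^{-N-1}\rho(\cdot/\delta)$. For $f$ defined on $Q$ and extended by zero, write $f_\delta=\rho_\delta*f$.

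Say that $f\in L^\infty(Q)$ *decays* if $\{|f|>\varepsilon\}$ has finite measure for every $\varepsilon>0$. Such an $f$ is the uniform limit of the integrable functions $f1_{\{|f|>\varepsilon\}}$. Therefore
$$f\text{ decays}\quad\Longrightarrow\quad f_\delta\in C_b^\infty(\mathbb R^{N+1})\ \text{ and }\ f_\delta\to0\text{ at infinity}.\tag{9}$$

*Proof of (C).* Put $U=u-v\in L^1(Q)$ and $V=\varphi(u)-\varphi(v)\in L^\infty(Q)$. Since $\varphi$ is uniformly continuous on bounded sets, each set $\{|V|>\varepsilon\}$ lies in a set $\{|U|>\varepsilon'\}$ with $\varepsilon'>0$. So $V$ decays.

For $x\in\mathbb R^N$ and $0\le t\le T$, the function $(y,s)\mapsto\rho_\delta(x-y,t-s)$, restricted to $s\ge0$, belongs to $\mathcal D$. Using it in (3) for $u$ and $v$ and subtracting gives
$$\partial_tU_\delta=LV_\delta\ \text{ on }\mathbb R^N\times[0,T],\qquad U_\delta(0)=0.\tag{10}$$
Set $W(t)=\int_0^tV_\delta(s)\,ds$, so that $LW=U_\delta$. The curve $t\mapsto U_\delta(t)$ is smooth in $L^1$, and $t\mapsto W(t)$ is smooth in $L^\infty$. By (9) and (10), both $V_\delta(t)$ and $W(t)$ lie in $\mathcal F$.

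The Lemma gives $\int WLV_\delta=\int V_\delta LW=\int U_\delta V_\delta$. Hence
$$\frac d{dt}\int U_\delta W=\int WLV_\delta+\int U_\delta V_\delta=2\int U_\delta V_\delta .$$
Integrating in time and using the Lemma again,
$$2\iint_QU_\delta V_\delta=\int W(T)\,LW(T)\le0 .$$
As $\delta\to0$, we have $U_\delta\to U$ in $L^1$ and $V_\delta\to V$ boundedly and a.e. Thus $\iint_QUV\le0$.

Since $UV\ge0$, it follows that $UV=0$ a.e. But $V=0$ wherever $U=0$, so $V=0$ a.e. Now (10) gives $U_\delta=0$ on $Q$ for every $\delta$, and so $U=0$ a.e. ∎

**Remark.** The proof also works for $L+\sum_i\partial_{\sigma_i}^2$, where the $\partial_{\sigma_i}$ are finitely many constant directional derivatives. Add $\sum_i\int\partial_{\sigma_i}f\,\partial_{\sigma_i}g$ to $\mathcal E$. In the Lemma, use that $\partial_{\sigma_i}g_\varepsilon=G_\varepsilon'(g)\partial_{\sigma_i}g\to\partial_{\sigma_i}g$ a.e. This covers the operators of [3] and the classical case $L=\Delta$ of [6].

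## 6. Proof of (D)

**Step 1: an ordinary differential equation.** Let $M=\|u_0\|_\infty$. By piecewise linear interpolation, choose nondecreasing, globally Lipschitz $\varphi_n$ with $\varphi_n(0)=0$ and $\varphi_n\to\varphi$ uniformly on $[-M,M]$. The map $f\mapsto L_n\varphi_n(f)$ is globally Lipschitz on the Banach space $L^1\cap L^\infty$. By Picard–Lindelöf, there is $u_n\in C^1([0,T];L^1\cap L^\infty)$ with
$$\partial_tu_n=L_n\varphi_n(u_n),\qquad u_n(0)=u_0.\tag{11}$$
By Fubini's theorem, we may take $u_n(x,\cdot)$ absolutely continuous for a.e. $x$.

**Step 2: Kato's inequality.** Let $k\ge0$ and $h\in\mathbb R^N$. Let $(a,b)$ be one of the following pairs of solutions of the differential equation in (11):
$$(u_n,k),\qquad(-k,u_n),\qquad(u_n,u_n(\cdot+h)),\qquad(u_n(\cdot+h),u_n).$$
Put $U=a-b$ and $V=\varphi_n(a)-\varphi_n(b)$. Both $U^+$ and $V^+\le\operatorname{Lip}(\varphi_n)U^+$ are integrable. By monotonicity, $1_{\{U>0\}}V=V^+$. Also $1_{\{U(x)>0\}}V(x+z)\le V^+(x+z)$. Therefore
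$$\partial_tU^+=1_{\{U>0\}}L_nV\le L_n(V^+)\qquad\text{a.e.}$$
The right side has zero integral in $x$, so $\int U^+(t)\le\int U^+(0)$.

Adding these inequalities in pairs shows that every $u_n(t)$ lies in the set $K$ of all $f\in L^1$ such that, for all $k\ge0$ and $h\in\mathbb R^N$,
$$\int(|f|-k)^+\le\int(|u_0|-k)^+,\qquad\|f(\cdot+h)-f\|_1\le\|u_0(\cdot+h)-u_0\|_1.$$
Every $f\in K$ satisfies $\|f\|_p\le\|u_0\|_p$. For $p=1$ take $k=0$, and for $p=\infty$ take $k=M$. For $1<p<\infty$ use
$$|s|^p=p(p-1)\int_0^\infty k^{p-2}(|s|-k)^+\,dk.$$

**Step 3: compactness.** The set $K$ is closed in $L^1_{\rm loc}$ by Fatou's lemma, and hence compact there by Kolmogorov–Riesz. Choose $\zeta_1,\zeta_2,\ldots\in C_c^\infty$ spanning a dense subspace of $C_0(\mathbb R^N)$, scaled so that $\|\zeta_j\|_1+\sup_n\|L_n\zeta_j\|_1\le2^{-j}$. Then
$$d(f,g)=\sum_j\Big|\int(f-g)\zeta_j\Big|$$
is a continuous metric on the compact space $K$, so it induces the topology of $K$. By (6) and (11),
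$$d(u_n(t),u_n(s))\le|t-s|\max_{[-M,M]}|\varphi_n| .$$
By Arzelà–Ascoli, a subsequence converges to some $u$ in $C([0,T];K)$. This gives the asserted regularity of $u$ and the $L^p$ bounds in (4).

Along a further subsequence, $u_n\to u$ and $\varphi_n(u_n)\to\varphi(u)$ boundedly and a.e. in $Q$. By (6) and (11), $u_n$ satisfies (3) with $L_n,\varphi_n$ in place of $L,\varphi$. Since $L_n\psi\to L\psi$ in $L^1(Q)$ for $\psi\in\mathcal D$, the limit $u$ satisfies (3).

**Step 4: energy.** Let $\Phi_n(s)=\int_0^s\varphi_n\ge0$. Multiply (11) by $\varphi_n(u_n)$, integrate, and use (6):
$$\int\Phi_n(u_n(\tau))+\int_0^\tau\mathcal E_n(\varphi_n(u_n))\,dt=\int\Phi_n(u_0).$$
The right side tends to $\int\Phi(u_0)<\infty$, because $|\Phi_n(s)-\Phi(s)|\le|s|\max_{[-M,M]}|\varphi_n-\varphi|$ for $|s|\le M$.

For each $z\neq0$, we have $1_{\{|z|>1/n\}}\nabla\varphi_n(u_n)\to\nabla\varphi(u)$ for a.e. $(x,t)$. For fixed $\tau$, we also have $u_n(\tau)\to u(\tau)$ a.e. along a subsequence. Fatou's lemma now gives the first inequality in (4). ∎

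This completes the proof of the Theorem.

## 7. Complement: the condition $\varphi(u)\in X$

To make (A) concrete for $x$-dependent kernels, [1] imposes assumptions (A$_{\lambda1}'$) and (A$_{\lambda2}$). With the unit ball there taken to be closed, these consist of (1) and the following:

- **(S1)** The measure $\lambda(x,dz)dx$ is invariant under $(x,z)\mapsto(x+z,-z)$.
- **(S2)** $\Pi:=\operatorname{ess\,sup}_x\lambda(x,\{|z|>1\})<\infty$.
- **(S3)** $\lambda(x+h,B)\le C\lambda(x,B)$ for all $x$, all $|h|\le1$, and all Borel $B\subset\{0<|z|\le1\}$.

Uniqueness among finite-energy solutions is then obtained in [1] under one more hypothesis: $\varphi(u)\in L^2(Q)$, or $\varphi$ Hölder at $0$ with exponent at least $\frac12$, or $\lambda$ comparable to the kernel of a fractional Laplacian. None of these is needed.

**Proposition.** *Assume (1) and (S1)–(S3). Every decaying $f$ with $[f]<\infty$ belongs to $X$. Consequently, for each datum there is at most one energy solution in $L^1(Q)\cap L^\infty(Q)$.*

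*Proof.* We add one initial truncation to the mollify-and-truncate method of [11]. Let $R=\|f\|_\infty$. Let $\mathcal C$ be the set of $g$ with $[g]<\infty$ for which there are $\psi_n\in\mathcal D$ with $|\psi_n|\le R$, $\psi_n\to g$ in $L^1_{\rm loc}(Q)$, and $[\psi_n-g]\to0$. This set is convex, closed under the same convergence, and contained in $X$. Moreover,
$$g_n\in\mathcal C,\quad g_n\to g\text{ a.e.},\quad\sup_n[g_n]<\infty\quad\Longrightarrow\quad g\in\mathcal C.\tag{12}$$
Indeed, (S1) implies that $\nabla g_n\to\nabla g$ a.e. with respect to $\lambda(x,dz)\,dx\,dt$. Being bounded in $L^2(0,T;H)$, the sequence converges weakly there. By Mazur's lemma, convex combinations of its tails converge strongly.

We prove $f\in\mathcal C$ by applying (12) three times. Each approximation preserves the bound $R$.

1. The functions $1_{\{t<T-\varepsilon\}}G_\varepsilon(f)$ tend to $f$ pointwise and have seminorm at most $[f]$. They lie in $L^2(Q)$ because $f$ decays. So we may assume that $f\in L^2(Q)$ and that $f$ vanishes for $t$ near $T$.

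2. The mollifications $f_\delta$ tend to $f$ a.e., and for $\delta\le1$,
$$[f_\delta]^2\le C[f]^2+2\Pi\|f\|_{L^2(Q)}^2 .$$
The part $|z|\le1$ is estimated by Jensen's inequality and (S3). For $|z|>1$, use $(\nabla f_\delta)^2\le2f_\delta(x+z)^2+2f_\delta(x)^2$ together with (S1) and (S2). By (9), we may thus assume that $f$ is smooth on $\mathbb R^N\times[0,T]$, tends to zero at infinity, and vanishes for $t$ near $T$.

3. Now $G_\varepsilon(f)\in\mathcal D$, $[G_\varepsilon(f)]\le[f]$, and $G_\varepsilon(f)\to f$. So $f\in\mathcal C$.

Finally, if $u\in L^1(Q)\cap L^\infty(Q)$, then $\varphi(u)$ decays, because $\varphi$ is continuous and $\varphi(0)=0$. The uniqueness statement follows from (A). ∎

Bounded $L^2$ functions decay, so the Proposition also contains Theorem 2.6(a) of [1].

Some condition at infinity is necessary. If $\lambda(x,dz)=|z|^{-N-\alpha}dz$ with $0<\alpha<\min(2,N)$, the fractional Sobolev inequality shows that $[\psi_n]\to0$ forces $\psi_n\to0$ in $L^2(0,T;L^{2N/(N-\alpha)})$. Hence $1\notin X$, although $[1]=0$. Theorem 2.6(b) of the arXiv version of [1], which imposes no condition at infinity, therefore needs such a condition when $N>\alpha$. Its application to uniqueness, Corollary 2.7(b), is correct and follows from the Proposition.
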